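\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MMS}{\mathrm{MMS}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Approximation of Maximin Shares under Cardinality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair division under cardinality constraints, indivisible goods are grouped into categories, and each category limits how many of its goods one agent may receive. The goal is to give each of $n$ additive agents a large fraction of her maximin share. The known guarantees tend to $1/2$ as $n$ grows. We prove that the optimal guarantee tends to $1$, uniformly in the number of goods, the number of categories and the limits.
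\end{abstract}

\section{Introduction}

We determine how well maximin shares can be approximated under cardinality constraints when there are many agents. In this model, due to Biswas and Barman~\cite{BB18}, the goods come in categories, and nobody may take more than a prescribed number of goods from a category. For example, the goods may be paid shifts, with at most one shift per worker on each day. The \emph{maximin share} (MMS) of an agent~\cite{Bud11} is the value that she can secure by splitting the goods into $n$ feasible bundles and taking the worst one. We would like every agent to get nearly this much.

Even without constraints, some agent may have to get less than her maximin share~\cite{KPW18,FST21}, although a $7/9$ fraction is always attainable~\cite{HZ25}. The unconstrained problem with many agents has recently become well understood (see, e.g.,~\cite{EG26a,EG26b,FG26a}). In particular, Lin et al.~\cite{LLTWZ26} proved that the optimal fraction tends to $1$, and Feige and Grinberg~\cite{FG26b} proved that a loss of $\Omega(1/\log n)$ is unavoidable.

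Much less is known under cardinality constraints. Biswas and Barman~\cite{BB18} obtained the fraction $1/3$, and Li and Vetta~\cite{LV21} obtained $11/30$. Hummel and Hetland~\cite{HH22} reached $1/2$ in general and $2/3$ for a single category (see also~\cite{Hum25}). To our knowledge, all published guarantees for the general case tend to $1/2$ or less as $n$ grows. One obstacle is that the standard reduction to agents who rank all goods alike~\cite{BL16} works only within a category, while there may be far more categories than agents. We show that the right limit is nevertheless $1$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an $n_0$ such that every instance with cardinality constraints and $n\ge n_0$ additive agents has a feasible allocation in which each agent receives at least $1-\eps$ times her maximin share.
\end{theorem}

The threshold $n_0$ depends on $\eps$ alone. It is enormous, so we obtain nothing new for small $n$, and we make no claim about running time.

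Our proof shares the idea of leaving only a few constraints tight with the approximation scheme of Faliszewski, Manurangsi and Sornat~\cite{FMS21} for \textsc{Shift-Bribery}. They scale a fractional solution by $1+\eps$ and show by counting that this takes care of all but $1/\eps$ constraints. A second rounding step enforces these few constraints at the expense of a few voters, and the expensive voters are dealt with in advance. Our argument has three steps.
\begin{enumerate}
\item We scale each agent's use of her less valuable goods by $1-\eps$. A counting argument yields constantly many \emph{classes} of goods (Lemma~\ref{lem:classes}). Of the exponentially many Hall conditions for the valuable goods, only one per class can be left without slack (Claim~\ref{cl:cut}).
\item We serve in advance a few agents whose bundles are of a rare kind (Lemma~\ref{lem:rare}). We then round so that the class constraints hold and only boundedly many agents are left out (Lemma~\ref{lem:select}).
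\item In bribery one can pay for the voters who are left out, but here we have no budget. Instead, we exchange bundles with a small group of similar agents (Lemma~\ref{lem:assign}), in the spirit of the absorbing method~\cite{RRS06}.
\end{enumerate}

\section{Preliminaries}

We write $[r]$ for $\{1,\dots,r\}$. If $z$ is a function on goods and $S$ is a set of goods, then $z(S)=\sum_{x\in S}z(x)$.

\paragraph{Instances.}
There are $n$ agents and a finite set $M$ of goods, partitioned into categories. Each category $C$ has an integer limit $k_C$ with $|C|\le nk_C$. A set $S$ is \emph{feasible} if $|S\cap C|\le k_C$ for all $C$. Agent $i$ has an additive valuation $v_i\ge0$, and $\MMS_i$ is the maximum of $\min_j v_i(B_j)$ over partitions of $M$ into feasible sets $B_1,\dots,B_n$. Any $n$ disjoint feasible sets extend to such a partition, because $|C|\le nk_C$. Thus we may leave goods unallocated.

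\paragraph{Normalization.}
We may assume that all maximin shares are positive. Indeed, an agent with share zero can adopt the valuation of an agent with a positive share, and if there is none, then there is nothing to prove. Fix an optimal partition for each agent, and divide the value of each good by the value of its part. Next, permute each agent's values within each category (and her partition with them), so that all agents rank the goods of that category in the same order. An allocation for the permuted instance gives one for the original instance: in each category, the agents pick their favorite remaining goods in the order in which they own the sorted ones~\cite{BL16,HH22}. This preserves feasibility and loses no value.

So from now on each agent has a fixed partition of $M$ into $n$ feasible sets, called her \emph{bundles}, each worth exactly $1$ to her, and the agents agree on the order within each category. In particular, $v_i(x)\le1$ and $v_i(M)=n$. We write $\bar v=\frac1n\sum_i v_i$.

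\paragraph{Conventions.}
We fix $\eps\le1/10$ such that $1/\eps$ is an integer. A feasible set \emph{satisfies} an agent if it is worth $1-O(\eps)$ to her, where $O(\cdot)$ hides an absolute constant. It suffices to satisfy all agents with disjoint sets. Elsewhere, a \emph{constant} may depend on $\eps$.

For an integer $q\ge1/\eps$, let $v_i^q(x)=\min\{v_i(x),\eps/q\}\le\eps^2$. If $A$ and $S$ are disjoint feasible sets and $|A|\le2q$, then deleting at most $|A|$ goods from $S$ makes their union feasible. The result is worth at least $v_i(A)+v_i^q(S)-2\eps$. We call this \emph{merging} $A$ and $S$.

\paragraph{Tools.}
We use the following known results.
\begin{description}
\item[Steinitz lemma~\cite{GS80}.] Vectors in $\mathbb Z^r$ of maximum norm at most $h$ that sum to zero can be ordered so that all partial sums have norm at most $rh$. Hence, by the pigeonhole principle, they can be partitioned into zero-sum blocks of size at most $(2rh+1)^r$ (cf.~\cite{EW20}).
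\item[Sunflower lemma~\cite{ER60}.] For all $q$ and $N$, every sufficiently long list of sets of size at most $q$ has $N$ members whose pairwise intersections all equal one set, the \emph{kernel}.
\item[Assignment rounding~\cite{LST90}.] Suppose that each job is spread fractionally over options, and each option puts load at most $\beta$ on one machine. Then we can pick one option per job so that no machine's load grows by more than $\beta$.
\item[Beck--Fiala theorem~\cite{BF81}.] Real vectors of $\ell_1$-norm at most $\Delta$ can be given signs so that their sum has maximum norm at most $2\Delta$.
\item[Weak majorization~\cite{MOA11}.] Let $a,b\in\mathbb R^r_{\ge0}$. If for each $k$ the $k$ largest entries of $a$ sum to at most the $k$ largest entries of $b$, then $a=Qb$ for a non-negative matrix $Q$ whose row and column sums are at most $1$.
\end{description}

\section{Rounding}

In this section we prepare four lemmas that do not depend on the structure of the instance.

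\subsection{Initial Observations}

The first observation separates a few valuable goods from a much less valuable remainder. The second says that agents who value a set highly can be served from a small part of it.

\begin{lemma}\label{lem:split}
For all $q_0$ and $V$ there is $q_1=q_1(q_0,V,\eps)$ with the following property. If $v_i(S)\le V$, then for some integer $q\in[q_0,q_1]$ at most $q$ goods of $S$ are worth more than $\eps/q$ to agent $i$.
\end{lemma}
\begin{proof}
Choose $q_1$ with $\sum_{q=q_0}^{q_1}\eps/q>V$. If no $q$ works, then for each $q$ in this range the $(q+1)$-st best good is worth more than $\eps/q$, and so $v_i(S)>V$.
\end{proof}

A set worth $V$ can be cut greedily into $p$ disjoint \emph{pieces}, each worth between $1$ and $2$, and a remainder worth less than $1$. Then $p\ge(V-1)/2$, and $p\ge V/3$ if $V\ge1$.

\begin{lemma}\label{lem:pieces}
Let $Z$ be a union of $\rho$ feasible sets and let $\nu\ge0$ be a function on goods. Suppose that each of $m$ agents values $Z$ at $W\ge16m(m+1)+4\rho$ or more. Then we can give them disjoint feasible subsets of $Z$, each worth at least $1$ to its recipient, whose union $Z'$ has $\nu(Z')\le8m(m+1)\nu(Z)/W$.
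\end{lemma}
\begin{proof}
Let $\mu=\nu/\nu(Z)+\sum_i v_i/v_i(Z)$, where the sum is over the $m$ agents and the first term is omitted if $\nu(Z)=0$. We give the agents, one by one, sets with $\mu\le8(m+1)/W\le1/(2m)$. The current agent then values what is left of $Z$ at $W/2$ or more. She can cut it into at least $(W/2-\rho)/2\ge W/8$ feasible pieces. Since $\mu(Z)\le m+1$, one of them is as required.
\end{proof}

\subsection{Goods of Small Value}

Next we show that goods of small value can be treated as divisible. We round one binary digit at a time, as in~\cite{LSV86}, and we cut long alternating paths, as in~\cite{CVZ11}.

\begin{lemma}\label{lem:small}
Let $\mu_1,\dots,\mu_p$ be probability distributions on sets of goods $R_1,\dots,R_p$. For each agent $i$ in some set, let $q_i\ge1/\eps$, and let $z_i\ge0$ be a function on goods with $z_i(C)\le k_C$ for all categories $C$. Suppose that $\sum_j\mu_j(x)+\sum_i z_i(x)\le1$ for all $x$. Then there are distinct goods $x_j\in R_j$, and disjoint feasible sets $S_i$ that avoid them, such that $S_i$ lies in the support of $z_i$ and
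\[
v_i^{q_i}(S_i)\ge(1-\eps)\sum_x z_i(x)v_i^{q_i}(x)-O(\eps).
\]
\end{lemma}
\begin{proof}
The data form a fractional $b$-matching in a bipartite graph. On one side are the indices $j$, with capacity $1$, and the pairs $(i,C)$, with capacity $k_C$. On the other side are the goods, with capacity $1$. An edge from $(i,C)$ to $x$ is \emph{soft}; it belongs to agent $i$ and has value $v_i^{q_i}(x)\le\eps^2$. Round the soft weights down to multiples of $2^{-T}$, with $T$ so large that each agent loses at most $\eps$. By the integrality of flows, we can choose the $\mu_j$ anew so that they are multiples of $2^{-T}$ too.

For $\ell=T,\dots,1$, we change every \emph{odd} weight, i.e., every odd multiple of $2^{-\ell}$, by $\pm2^{-\ell}$. Pair up the odd edges at each vertex. An edge remains unpaired only at a vertex with spare capacity at least $2^{-\ell}$, and never at an index $j$. The pairing splits the odd edges into open trails and closed trails of even length.

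Let $t=2\ell^2/\eps$. Along each trail, group the soft edges into consecutive windows of $t$, leaving fewer than $t$ over. In each window we round one edge down. By assignment rounding, we can choose these edges so that those of each agent have total value at most $\eps^2$ plus $1/t$ of the value of her odd edges. They cut the trails into segments with fewer than $3t$ soft edges each.

Along each segment we alternate increases and decreases. Both ways of doing so respect all capacities and keep each index $j$ saturated. By the Beck--Fiala theorem, we can choose between them so that each agent loses at most $6t\eps^22^{-\ell}$. Thus an agent whose fractional value was $V$ before this step retains at least $(1-1/t)V-7t\eps^22^{-\ell}$. Over all steps, $\sum1/t\le\eps$ and $\sum7t\eps^22^{-\ell}=O(\eps)$.
\end{proof}

\subsection{Choosing One Option per Agent}

Faliszewski et al.~\cite{FMS21} enforce their few remaining constraints with a basic solution. We also need concentration, so we use a form of dependent rounding (cf.~\cite{GKPS06}).

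\begin{lemma}\label{lem:choose}
Suppose that each of at most $n$ agents has $n$ options, and each option has one of $P$ patterns. Let $c_0=(P+1)^2+1$. There is a random choice of at most one option per agent such that:
\begin{enumerate}
\item At most $c_0$ agents get no option. A pattern that has $k$ options in total is chosen at most $k/n+c_0$ times.
\item Each option is chosen with probability at most $1/n$.
\item Let $0<\delta\le1$, and let $a$ be a function from options to $[0,1/s]$ whose \emph{mean} $\frac1n\sum_o a(o)$ is at most $1$. The event that the sum of $a$ over the chosen options exceeds the mean by more than $\delta$ has probability at most $e^{-\delta^2s/6}$. The probability that it occurs and that a given option is chosen is at most $\frac3ne^{-\delta^2s/6}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each option $o$ the weight $x_o=\lfloor2^T/n\rfloor/2^T$, where $2^T\ge n^2$. Complete each agent's total weight to $1$ with a dummy option, which has a new pattern and $a=0$. The dummies weigh at most $1$ together.

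For $\ell=T,\dots,1$, each agent has an even number of options whose weights are odd multiples of $2^{-\ell}$. Split them into ordered pairs. Match pairs that have the same ordered pair of patterns, leaving at most $(P+1)^2$ pairs single. For each single pair and each matched couple of pairs, toss a fair coin. Depending on the outcome, move weight $2^{-\ell}$ within each pair, in opposite directions for the two pairs of a couple. In the end each agent has one option of weight $1$. Only single pairs change the total weight of a pattern, which gives (a). Expected weights are preserved, which gives (b).

For (c), let $S=\sum_o a(o)x_o$, and use primes for the values after step $\ell$. A coin changes $S$ by $\pm2^{-\ell}d$, where $|d|\le2/s$ and $|d|$ is at most the sum of $a$ over the coin's options. The sum of $a$ over all odd options is at most $2^\ell S$, so $\sum d^2\le2^{\ell+1}S/s$. Apply $\cosh y\le e^{y^2/2}$ to all coins but the one that involves $o$, and the bound $|d|\le2/s$ to that one. For $\theta\ge0$ we get
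\[
\E\big[x_o'e^{\theta S'}\big]\le x_o\exp\big(\theta(1+\theta2^{-\ell}/s)S+2\theta2^{-\ell}/s\big).
\]
Let $\theta_0=\delta s/4$ and $\theta_\ell=\theta_{\ell-1}(1+\theta_{\ell-1}2^{-\ell}/s)$. Then $1/\theta_T\ge1/\theta_0-1/s$, so $\theta_T\le\theta_0(1+\delta/3)$ and $2\theta_T/s\le1$. Iterating from the last step back to the first, the final value of $\E[x_oe^{\theta_0S}]$ is at most $\frac3n\exp(\theta_0S_0+\theta_0\delta/3)$, where $S_0$ is the mean. Markov's inequality gives the second bound in (c). The same calculation without the factor $x_o$ gives the first.
\end{proof}

\section{Classes of Goods}

If each agent takes a uniformly random bundle of her own, then each good is used once in expectation. We now relax the bundles into flexible demands that retain this property, and we identify the few constraints on which this fractional solution can be tight.

\subsection{Heads and Tails}

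By Lemma~\ref{lem:split}, there is a constant $h$ such that each bundle $B$ of each agent $i$ has an integer $q(B)\in[1/\eps,h]$ for which at most $q(B)$ goods of $B$ are worth more than $\eps/q(B)$. These goods form the \emph{head} of $B$, and the others form its \emph{tail}. Let $H_i$ be the union of the heads of agent $i$. The \emph{level} of $x\in H_i$ is $\lfloor hv_i(x)/\eps\rfloor\in[h/\eps]$. Replacing all goods of a head by goods of the same levels costs at most $\eps$.

A good is \emph{contested} if it lies in $H_i$ for at least $n/2$ agents $i$. There are at most $2hn$ contested goods, and each has $\bar v(x)\ge\eps/(2h)$. We write $Y_0$ for the set of all other goods.

To handle the limits we use color-coding~\cite{AYZ95}. Each agent splits each category $C$ into $k_C$ \emph{strands}, so that each of her bundles has at most one good per strand. She then colors her strands with $h^2$ colors, and goods inherit these colors. A set whose goods have distinct colors is \emph{rainbow}, and every rainbow set is feasible. Under a uniformly random coloring, a given head is rainbow with probability at least $1/2$.

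A good is \emph{active} for an agent if it lies in one of her rainbow heads. We fix the colorings so that every contested good is active for at least $n/8$ agents. By Hoeffding's inequality, random colorings fail to do so with probability at most $2hne^{-n/32}$, which is less than $1$ for large $n$.

\subsection{There Are Few Classes}

For distinct contested goods $x$ and $y$, let $w(x,y)$ be the fraction of agents for whom both goods are active and have the same level and color. These agents can use $x$ and $y$ interchangeably. We extend $w$ additively to sets, and we put
\[
\alpha=8(h^3/\eps+1),\qquad \varphi=1/\alpha^2,\qquad \delta=\varphi/12.
\]
The next lemma plays the role of the bound on the number of bad candidates in~\cite{FMS21}.

\begin{lemma}\label{lem:classes}
The contested goods can be partitioned into fewer than $\alpha$ \emph{classes} so that $w(Y',Y\setminus Y')\ge\varphi|Y'||Y\setminus Y'|$ for each class $Y$ and each $Y'\subseteq Y$.
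\end{lemma}
\begin{proof}
Take a partition that maximizes the sum of $w(x,y)-\varphi$ over the pairs within its parts. Splitting a part does not increase the sum, which gives the inequality. Merging two parts does not increase it either, so the average of $w$ between two parts is at most $\varphi$.

Suppose that there are at least $\alpha$ parts, and pick a random good from each of $\alpha$ of them. The expected sum of $w$ over the pairs of these goods is at most $\varphi\binom\alpha2<1$. However, on average at least $\alpha/8$ of these goods are active for an agent, and there are only $h^3/\eps$ combinations of level and color. So the sum is always at least $\alpha/8-h^3/\eps=1$, a contradiction.
\end{proof}

By a \emph{zone} we mean a class or the set $Y_0$. The \emph{pattern} of a bundle lists how many goods its head has in each class. There are at most $P=(h+1)^\alpha$ patterns.

\subsection{Demands}

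We would like a bundle to accept many alternatives to each good of its head, and most of the time these sets of alternatives should be large.

\begin{lemma}\label{lem:cells}
Each set $H_i$ can be partitioned into \emph{cells} so that:
\begin{enumerate}
\item The goods of a cell have the same zone and level. Active goods with the same zone, level and color share a cell.
\item The goods of a head lie in distinct cells, and each set formed by taking one good from each of these cells is feasible.
\item For all $s$, the number of goods in cells of size at most $s$ is at most a constant times $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{label} of a good consists of its zone, level and color. First, group the active goods by label. This yields constantly many cells and covers all rainbow heads.

Suppose that $N>0$ heads remain. Choose a new coloring under which at least $N/2$ of them are rainbow. For some constant $c_1$, at least $N/c_1$ of these have the same set of labels under the new coloring. Group the goods of these heads by label, and repeat with the other heads. Every cell formed in this round has size at least $N/c_1$. So cells of size at most $s$ arise in these rounds only once $N\le c_1s$, which gives (c). The sets in (b) are rainbow under the coloring that defined their cells.
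\end{proof}

Each bundle $B$ of agent $i$ now makes several \emph{demands}. A demand has a \emph{size} $s$, and it gives each good a \emph{load} and a \emph{weight}.
\begin{description}
\item[Cell demands.] For each good in its head, $B$ demands the cell $R$ of this good. The size is $s=|R|$, and each good of $R$ has load and weight $1/s$.
\item[Tail demand.] Group the bundles of $i$ by $q(B)$ and by the value of the tail, rounded down to a multiple of $\eps$. The size is the number $s$ of bundles in the group of $B$. Each good $x$ in a tail from this group has load $(1-\eps)/s$ and weight $(1-\eps)v_i(x)/s$.
\end{description}
All other loads and weights are zero. The total weight of a demand is at most $1$. For a tail demand, it is at least the value of the tail minus $2\eps$, and the load on each category $C$ is at most $k_C$. We record two more facts.
\begin{description}
\item[(D1)] Over all bundles of agent $i$, the loads sum to $1$ on each good in $H_i$, where they come from cell demands, and to $1-\eps$ on each other good, where they come from tail demands.
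\item[(D2)] There is a constant $c$ such that, for all $s$, the bundles of an agent make at most $cs$ demands of size at most $s$.
\end{description}

\subsection{Separating the Scales}

For a class $Y$, let $S_Y=\frac1n\sum_i|Y\setminus H_i|$. Scaling the tails frees $\eps S_Y$ goods of $Y$. We arrange for this amount, and a few other quantities, to be either small or huge.

\begin{lemma}\label{lem:gap}
Let $f$ be a function on positive integers with $f(K)>K$. There is an integer $K$, at most a function of $\eps$ and $f$, such that the following holds for $\Lambda=f(K)$. No class $Y$ has $|Y|$ or $S_Y$ in $(K,\Lambda]$. Moreover, at least $n/4$ agents $i$ are \emph{typical}, in the sense that:
\begin{enumerate}
\item no pattern occurs among the bundles of $i$ a number of times that lies in $(K,\Lambda]$, and
\item $|Y\setminus H_i|\le4\alpha S_Y$ for each class $Y$.
\end{enumerate}
\end{lemma}
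\begin{proof}
Consider the first $2\alpha+2P$ of the intervals $(1,f(1)]$, $(f(1),f(f(1))]$, and so on. At least $2P$ of them contain none of the numbers $|Y|$ and $S_Y$. Each agent violates (a) for at most $P$ intervals, so for one of these $2P$ intervals at least $n/2$ agents satisfy (a). By Markov's inequality, at most $n/4$ agents violate (b).
\end{proof}

We call a quantity \emph{bounded} if it is at most a function of $\eps$ and $K$ that does not depend on $f$ or on the instance. We will need $\Lambda$ to exceed finitely many bounded quantities, and we choose $f$ accordingly. We then take $n$ sufficiently large in terms of $\eps$ and $f$.

A class $Y$ is \emph{tight} if $S_Y\le K$, and \emph{loose} otherwise. It is \emph{small} if $|Y|\le K$, and \emph{large} otherwise. Small classes are tight. The \emph{profile} of a set lists how many goods it has in each tight class.

A bundle of a typical agent is \emph{frequent} if its pattern occurs more than $\Lambda$ times among her bundles and its tail avoids the tight classes. Otherwise it is \emph{rare}. Frequent bundles avoid the small classes. A typical agent has at most $4\alpha^2K$ tail goods in tight classes. Hence she has boundedly many rare bundles, and they contain boundedly many goods from tight classes.

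\section{The Allocation}

We choose a typical agent $d$ and use her partition as a template for dividing the tight classes. We first serve as many agents as $d$ has rare bundles, then almost everybody else, and finally the few who remain.

\subsection{Rare Bundles}

Many agents have rare bundles that look alike, so we can assign different rare bundles to different agents. The difficulty is that the goods involved may be needed by everybody else. If they are, then some agents value them so highly that a small part of them is enough.

\begin{lemma}\label{lem:rare}
There are a typical agent $d$ with $\rho$ rare bundles, a set $X$ of at least $\rho$ agents, and a set $Z$ of goods, such that:
\begin{enumerate}
\item The agents in $X$ can be satisfied with disjoint subsets of $Z$.
\item Both $|X|$ and $\bar v(Z)$ are bounded, and $v_i(Z)\le\eps n/4$ for all $i\notin X$.
\item The profile of $Z$ is at most that of the union of the rare bundles of $d$.
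\item At least $\sqrt n$ typical agents $i\notin X$ have bounded $v_i(Z)$ and have the same patterns occurring more than $\Lambda$ times as $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let a typical agent $i$ have rare bundles $B_{i,1},\dots,B_{i,\rho}$. Apply Lemma~\ref{lem:split} to their union, with a bounded $q_0\ge1/\eps$ that is at least the number of its goods in tight classes. We obtain a bounded $q$. Let $A_{i,t}$ consist of the goods of $B_{i,t}$ that lie in a tight class or are worth more than $\eps/q$, and let $T_{i,t}=B_{i,t}\setminus A_{i,t}$. The set $A_i=\bigcup_tA_{i,t}$ has at most $2q$ goods. Let $\sigma_t$ be $v_i(T_{i,t})$ rounded down to a multiple of $\eps$. Then $v_i(A_{i,t})\ge1-\sigma_t-\eps$.

The \emph{signature} of $i$ consists of $\rho$, $q$, the numbers $\sigma_t$, the profiles of the bundles $B_{i,t}$, and the set of patterns that occur more than $\Lambda$ times. There are boundedly many signatures. So for some bounded $b$, there is a set $\Gamma$ of at least $n/b$ typical agents with the same signature. Let $d$ be any of them. If $\rho=0$, we take $X=Z=\emptyset$, so assume that $\rho\ge1$.

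\emph{Separating the valuable goods.} Let $m=\rho(\rho/\eps+1)^\rho$ and $N=m^2\rho/\eps+1$. By the sunflower lemma and the pigeonhole principle, $\Gamma$ has $N$ members whose sets $A_i$ form a sunflower in which each kernel good belongs to $A_{i,t}$ for the same $t$ for all of them. Thus $A_{i,t}$ and $A_{j,t'}$ are disjoint whenever $t\ne t'$.

Let $J$ be a random set of $m$ of these agents. The sets $T_{i,t}$ avoid the kernel, and outside the kernel the sets $A_j$ are disjoint. So if we delete $\bigcup_{j\in J}A_j$ from all sets $T_{i,t}$ with $i\in J$, then the expected total loss of value is at most $m^2\rho/(N-1)=\eps$. Fix $J$ for which the loss is at most $\eps$, perform the deletion, and let $U$ be the union of the resulting sets.

\emph{Sharing the other goods.} For $t\in[\rho]$, let the \emph{layer} $L_t$ contain, from each category $C$, the goods in positions $(t-1)k_C+1,\dots,tk_C$ of $U\cap C$ in the common order. Layers are feasible and avoid the tight classes. For $i\in J$, any $k$ of the sets $T_{i,t}$ have at most $k\cdot k_C$ goods in $C$ together. Hence
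\[
v_i^q(L_1\cup\dots\cup L_k)\ge\sum_{t\in I}\sigma_t-\eps\qquad\text{for all $I\subseteq[\rho]$ with $|I|=k$.}
\]
Let $V_t$ be $\min\{v_i^q(L_t),\rho\}$ rounded down to a multiple of $\eps$. By the choice of $m$, some $\rho$ agents $i_1,\dots,i_\rho\in J$ have the same vector $V$. Since $\sum_t\sigma_t\le\rho$, we have $V_1+\dots+V_k\ge\sum_{t\in I}(\sigma_t-2\eps)$ for $k\ge1$. By weak majorization, there is a non-negative matrix $Q$, with row and column sums at most $1$, such that $(QV)_t\ge\sigma_t-2\eps$ for all $t$.

Give agent $i_t$ a fraction $Q_{t,r}$ of each good in $L_r$, round by Lemma~\ref{lem:small}, and merge her set with $A_{i_t,t}$. This satisfies $i_1,\dots,i_\rho$ with disjoint sets whose union has profile at most that in (c).

\emph{Limiting the harm to others.} Let $L=\bigcup_tL_t$ and $W=\bar v(L)$. If $W\le32\rho(\rho+1)+8\rho$, then we keep the above sets, and $\bar v$ of their union is at most $W+2q\rho$. Otherwise we discard them. As $v_i(L)\le n$ for all $i$, at least $W/2\ge\rho$ agents value $L$ at $W/2$ or more. We apply Lemma~\ref{lem:pieces} to $\rho$ of them with $\nu=\bar v$. This satisfies them with subsets of $L$ whose union has $\bar v\le16\rho(\rho+1)$.

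In either case, we trim each of the $\rho$ sets until it is worth at most $2$ to its recipient, and we let $Z$ be their union. Then $\bar v(Z)$ is bounded and (c) holds. At most $4\bar v(Z)/\eps$ other agents have $v_i(Z)>\eps n/4$. We serve them from $Z$ by Lemma~\ref{lem:pieces}, where $\nu(x)$ is the value of $x$ to its current recipient. As $\nu(Z)\le2\rho$ and $n$ is large, the first $\rho$ agents lose at most $\eps$.

Let $X$ be the set of all agents served. Now (a) and (b) hold. For (d), note that at most $n/(2b)$ members of $\Gamma$ have $v_i(Z)>2b\bar v(Z)$.
\end{proof}

Since $\bar v(Z)$ is bounded, $Z$ contains boundedly many contested goods.

\subsection{All but a Few Agents}

Let $g$ and $s^*$ be bounded integers that we will fix in Section~\ref{sec:rest}. We set aside $g$ agents from Lemma~\ref{lem:rare}(d) as \emph{helpers}. The agents who are neither helpers nor in $X$ are \emph{regular}.

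For a large class $Y$, let $s_Y=\varphi^2|Y|/16$. For distinct $x,y\in Y$, let $w'(x,y)$ be $1/n$ times the number of regular agents for whom $x$ and $y$ share a cell of size at least $s_Y$.

\begin{lemma}\label{lem:select}
There is a bounded number $E$, independent of $g$ and $s^*$, with the following property. We can select one bundle each for all but $E$ regular agents, and declare some goods \emph{usable} for each demand of a selected bundle, so that:
\begin{enumerate}
\item A pattern that occurs $k$ times among the bundles of regular agents is selected at most $k/n+c_0$ times.
\item At most $5cs^*$ selected demands have size at most $s^*$.
\item The unusable goods of a selected demand have weight at most $2\delta$. They include $Z$ and the small classes, and for a tail demand also all tight classes.
\item The usable load on each good in $Y_0$ is at most $1-\eps/2+\delta$.
\item Let $x,y$ be distinct goods of a large class. The usable load on $x$, not counting cell demands whose cell contains $y$, is at most $1-w'(x,y)+2\delta$.
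\item The selected tail demands put load at most $(1-\eps+\delta)S_Y$ on each loose class $Y$.
\end{enumerate}
Here the usable load on $x$ is the sum of the loads of the selected demands for which $x$ is usable.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:choose} to the regular agents, with their bundles as options. This gives (a). Note that at most one demand of a bundle loads a given good.

A cell demand is \emph{wide} if its cell lies in a large class $Y$ and has size at least $s_Y$. All other demands are \emph{narrow}. A good is \emph{blocked} for a narrow demand of size $s$ if the load on it from chosen narrow demands of size at least $s$ exceeds the mean of this load by more than $\delta$. The goods listed in (c) are \emph{forbidden} for the respective demands. A good is usable if it is neither blocked nor forbidden.

Let $s_0$ be a constant with $e^{-\delta^2s_0/6}\le1/(5\alpha)$. We discard an agent if one of her chosen demands has any of the following defects, each of which has a bounded expected number of occurrences.
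\begin{itemize}
\item \emph{Its blocked goods have weight more than $\delta$.} By Lemma~\ref{lem:choose}(c) and Markov's inequality, a given demand of size $s$ is chosen and has this defect with probability at most $\frac3{\delta n}e^{-\delta^2s/6}$. By (D2), the expected number is at most $\frac3\delta\sum_scs\,e^{-\delta^2s/6}$, a constant.
\item \emph{Its forbidden goods have weight more than $\delta$.} The weights of a set $\Phi$ sum to $|\Phi\cap H_i|$ over the cell demands of agent $i$, and to at most $v_i(\Phi\setminus H_i)$ over her tail demands. Goods in $H_i$ are worth at least $\eps/h$. So the expected number is at most $\big((h/\eps+1)\bar v(Z)+2\alpha K\big)/\delta$.
\item \emph{It is a tail demand with load more than $S_Y/s_0$ on a loose class $Y$.} By (D1), the mean tail load on $Y$ is at most $(1-\eps)S_Y$. So the expected number is at most $\alpha s_0$.
\end{itemize}
We select the chosen bundles of the other agents, so (c) holds. Let $E$ be $c_0$ plus five times the sum of these three bounds. Each of the following four events fails with probability at most $1/5$.

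First, at most $E$ regular agents have no selected bundle, by Markov's inequality. Second, (b) holds, by (D2) and Markov's inequality. Third, (f) holds. To see this, apply Lemma~\ref{lem:choose}(c) for each loose class $Y$, with $s=s_0$, to the tail load on $Y$ divided by $S_Y$, setting it to zero where it exceeds $1/s_0$. Fourth, for all distinct $x,y$ in a large class, the load on $x$ from chosen wide demands that do not contain $y$ exceeds its mean by at most $\delta$. This fails with probability at most $\sum_Y|Y|^2e^{-\delta^2s_Y/6}$, summed over the large classes, which is small because $|Y|>\Lambda$. We fix an outcome in which all four events hold.

Consider a good $x$, and the smallest size of a selected narrow demand for which $x$ is usable. As $x$ is not blocked at this size, the usable narrow load on $x$ exceeds the mean of the entire narrow load by at most $\delta$. If $x\in Y_0$, then this mean is at most $1-\eps/2$ by (D1), and no wide demand loads $x$. This gives (d). In (e), the mean narrow load and the mean load of the wide demands that do not contain $y$ sum to at most $1-w'(x,y)$, again by (D1).
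\end{proof}

\subsection{The Remaining Agents}\label{sec:rest}

The selected bundles use the tight classes in almost the same proportions as the frequent bundles of $d$. We match the two exactly in small blocks. What remains is a bounded number of agents and at least as many bundles of $d$. An arbitrary agent accepts a constant fraction of these bundles, and a helper can imitate any frequent one. The next definition captures both cases.

\begin{definition}
A \emph{menu} for an agent $u$ and a profile $a$ is a family of at least $\Lambda/2$ disjoint sets, each contained in a bundle of one fixed typical agent. Each set avoids $Z$, has profile at most $a$, and is worth at least $1-\eps$ to $u$.
\end{definition}

\begin{lemma}\label{lem:assign}
For a suitable bounded $g$ and any bounded $s^*$, there is a set $N_1$ of agents with selected bundles such that at most $2g$ agents lie outside $X\cup N_1$. These \emph{special} agents can be assigned distinct frequent bundles of $d$ so that:
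\begin{enumerate}
\item The profiles of the assigned bundles and of the heads selected for $N_1$ sum to at most the profile of the union of the frequent bundles of $d$.
\item Each special agent has a menu for the profile of her assigned bundle.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n_a$ be the number of frequent bundles of $d$ with profile $a$. We \emph{reserve} $\lfloor gn_a/n\rfloor$ of them for each $a$. As $\sum_an_a=n-\rho$, between $g-P-1$ and $g$ bundles are reserved. We call the other frequent bundles of $d$ \emph{unreserved}.

Let $Y$ be a tight class. By Lemma~\ref{lem:select}(a), the selected heads have at most $(1-g/n)|Y|+c_0hP$ goods in $Y$, counted with multiplicity. The unreserved bundles have at least $(1-g/n)|Y|$ goods in $Y$, minus the boundedly many in the rare bundles of $d$. The numbers of selected and of unreserved bundles differ by at most $|X|+E+P+1$.

Form a list of vectors, with one coordinate per tight class and a last coordinate for counting. It contains $(a,1)$ for each selected head with profile $a$, and $-(a,1)$ for each unreserved bundle with profile $a$. Make its sum zero by adding \emph{slack} vectors $(e_Y,0)$ and \emph{error} vectors $(-e_Y,0)$ and $(0,\pm1)$. By the above, the number of error vectors is bounded independently of $g$ and $s^*$.

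By the Steinitz lemma, the list splits into zero-sum blocks of constant size. Delete the blocks that contain an error vector. Let $N_1$ be the set of agents in the other blocks. These blocks contain exactly $|N_1|$ unreserved bundles, whose profiles sum to at least those of the heads selected for $N_1$. We will not assign these bundles, which ensures (a). At most $E'$ regular agents lie outside $N_1$, where $E'$ is a bounded integer independent of $g$ and $s^*$. We now fix $g=4(h+1)PE'/\eps$.

\begin{claim}
Each regular agent $u$ has a menu for some profile $a$ with $n_a\ge\eps n/(4(h+1)P)$.
\end{claim}
\begin{proof}
For a bundle $B$ of $d$, let $B^\circ$ be its part outside $Z$ and outside the tight classes. Let $\Sigma$ be the sum of those values $v_u(B^\circ)$ that are at least $1$. Let $k$ be the number of frequent bundles with $v_u(B\setminus Z)\ge1-\eps$. Apart from what is counted in $\Sigma$, a frequent bundle is worth at most $h+1$, and the rare bundles together have bounded value. By Lemma~\ref{lem:rare}(b),
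\[
(1-\eps/4)n\le v_u(M\setminus Z)\le\Sigma+(h+1)k+(1-\eps)n+\eps n/4.
\]
So $\Sigma\ge\eps n/4$ or $k\ge\eps n/(4(h+1))$. In the first case, we cut the sets $B^\circ$ into at least $\eps n/12$ pieces. They have profile zero, so they form a menu for the most common profile. In the second case, we take the sets $B\setminus Z$ for the most common profile among the $k$ bundles.
\end{proof}

At least $E'$ bundles with such a profile are reserved. So each regular agent outside $N_1$ can be assigned a suitable reserved bundle of her own. Since $|X|\ge\rho$, at least $g$ frequent bundles are still available, and we assign them to the helpers arbitrarily.

Let $u$ be a helper. By Lemma~\ref{lem:rare}(d), more than $\Lambda$ of her own bundles $B$ have the pattern of her assigned bundle. All but boundedly many of them are frequent and have $v_u(B\cap Z)\le\eps$. For those, the sets $B\setminus Z$ form her menu.
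\end{proof}

A menu is so large that its owner can be served while hardly disturbing anybody else. Let $h'=q_1(h,2,\eps)$ be the constant from Lemma~\ref{lem:split}, and fix $s^*=\lceil4gh'/\delta\rceil$.

\begin{lemma}\label{lem:special}
For each special agent $u$ there are an integer $q_u\ge h$, a feasible set $A_u$ of at most $2q_u$ goods, and a function $z_u\ge0$ with $z_u(C)\le k_C$ for all $C$, such that:
\begin{enumerate}
\item $v_u(A_u)+\sum_xz_u(x)v_u^{q_u}(x)\ge1-3\eps$.
\item The sets $A_u$ are disjoint and avoid $Z$. The profile of $A_u$ is at most that of the bundle assigned to $u$.
\item The set $D=\bigcup_uA_u$ has bounded size, and it has weight at most $\delta$ in each selected demand.
\item The sum $\sum_uz_u$ vanishes on $Z$, on $D$ and on the tight classes. It is at most $\delta$ on each good and at most $\delta S_Y$ on each loose class $Y$.
\end{enumerate}
\end{lemma}
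\begin{proof}
Trim each set in the menu of $u$ until its value is between $1-\eps$ and $2$, and apply Lemma~\ref{lem:split} to obtain $q\in[h,h']$. Split the set into a part $A$, consisting of the goods that lie in tight classes or are worth more than $\eps/q$, and the rest $T$. Then $|A|\le h+q\le2q$. A constant fraction of the menu, say $\Lambda'$ sets, agree on $q=q_u$ and on $\lfloor v_u(T)/\eps\rfloor$. Let $z_u$ be the average of the indicator functions of their parts $T$. We will take $A_u$ to be one of their parts $A$. Then $|D|\le4gh'$.

Let $\Phi$ be the set of goods that have weight at least $1/s^*$ in some selected demand. Only demands of size at most $s^*$ contribute to $\Phi$, each at most $s^*$ goods. So $|\Phi|$ is bounded, by Lemma~\ref{lem:select}(b). As $\Lambda'>|\Phi|+4gh'$, we can choose the sets $A_u$ one by one, avoiding $\Phi$ and each other. This gives (b) and (c).

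Finally, set each $z_u$ to zero on $D$. This costs at most $|D|/\Lambda'\le\eps$ in value, so (a) holds. We have $z_u(x)\le1/\Lambda'$ for each good. Each set of the menu has at most $h$ head goods of the typical agent who defines it, so $z_u(Y)\le h+4\alpha S_Y/\Lambda'$ for each class $Y$. There are at most $2g$ special agents, and $S_Y>\Lambda$ for loose classes, so (d) follows.
\end{proof}

\subsection{The Final Allocation}

We call a good \emph{available} if it lies outside $Z\cup D$. For $i\in N_1$, let $z_i$ be the load of her selected tail demand, restricted to the usable goods outside $D$. Let $\tau$ be the sum of the functions $z_i$ over $N_1$ and over the special agents. It remains to fit the cell demands of $N_1$ into the room that $\tau$ leaves.

\begin{lemma}\label{lem:hall}
Each cell demand selected for $N_1$ can be spread fractionally over the available goods of its cell, so that together with $\tau$ the total load on each good is at most $1$.
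\end{lemma}
\begin{proof}
Every cell lies in one zone, so we treat the zones separately. Small classes carry no demands and no load. Let $Y$ be another zone and let $\bar Y$ be its set of available goods. For $Y'\subseteq\bar Y$, let $\kappa(Y')$ be the number of cell demands of $N_1$ in $Y$ whose available goods all lie in $Y'$. By the max-flow min-cut theorem, it suffices to verify Hall's condition
\begin{equation}\label{eq:hall}
\kappa(Y')+\tau(Y')\le|Y'|\qquad\text{for all }Y'\subseteq\bar Y.
\end{equation}

Each demand counted in $\kappa(Y')$ puts usable load at least $1-3\delta$ on $Y'$, by Lemmas~\ref{lem:select}(c) and~\ref{lem:special}(c). So, writing $\lambda(x)$ for $\tau(x)$ plus the usable load of these demands on $x$, we have
\begin{equation}\label{eq:load}
(1-3\delta)\big(\kappa(Y')+\tau(Y')\big)\le\lambda(Y').
\end{equation}
If $Y=Y_0$, then $\lambda(x)\le1-\eps/2+2\delta\le1-3\delta$ by Lemmas~\ref{lem:select}(d) and~\ref{lem:special}(d), and \eqref{eq:hall} follows. From now on, let $Y$ be a large class. Recall that $|Y\setminus\bar Y|$ is bounded. We first show that all conditions but one have slack.

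\begin{claim}\label{cl:cut}
If $Y'\subsetneq\bar Y$, then $w'(Y',y)\ge\varphi|Y'|/2$ for some $y\in\bar Y\setminus Y'$.
\end{claim}
\begin{proof}
For $x\in Y$ and $U\subseteq Y\setminus\{x\}$, we have
\[
w'(x,U\cap\bar Y)\ge w(x,U)-\varphi^2|Y|/8.
\]
Indeed, by Lemma~\ref{lem:cells}(a), an agent counted in $w(x,y)$ has $x$ and $y$ in one cell. Ignoring the cells smaller than $s_Y$ loses at most $s_Y=\varphi^2|Y|/16$. Ignoring the boundedly many non-regular agents and unavailable goods loses at most as much again, as $n$ and $|Y|$ are large.

Suppose that $|Y\setminus Y'|\ge\varphi|Y|/4$. By Lemma~\ref{lem:classes},
\[
w'(Y',\bar Y\setminus Y')\ge|Y'|\big(\varphi|Y\setminus Y'|-\varphi^2|Y|/8\big)\ge\varphi|Y'||Y\setminus Y'|/2,
\]
and we find $y$ by averaging. Otherwise, take any $y\in\bar Y\setminus Y'$. Lemma~\ref{lem:classes} applied to $\{y\}$ gives
\[
w'(Y',y)\ge\varphi(|Y|-1)-\varphi|Y|/4-\varphi^2|Y|/8\ge\varphi|Y|/2.\qedhere
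\]
\end{proof}

For $Y'\subsetneq\bar Y$, take $y$ from the claim. No demand counted in $\kappa(Y')$ contains $y$. So Lemmas~\ref{lem:select}(e) and~\ref{lem:special}(d) give
\[
\lambda(Y')\le\sum_{x\in Y'}\big(1-w'(x,y)+3\delta\big)\le(1-\varphi/2+3\delta)|Y'|=(1-3\delta)|Y'|.
\]
Together with \eqref{eq:load}, this proves \eqref{eq:hall}.

It remains to consider $Y'=\bar Y$. If $Y$ is tight, then $\tau(Y)=0$. By Lemmas~\ref{lem:assign}(a) and~\ref{lem:special}(b), $\kappa(\bar Y)+|D\cap Y|$ is at most the number of goods of $Y$ in the frequent bundles of $d$. By Lemma~\ref{lem:rare}(c), $|Z\cap Y|$ is at most the number in her rare bundles. Hence $\kappa(\bar Y)\le|\bar Y|$.

If $Y$ is loose, then $\kappa(\bar Y)\le|Y|-S_Y+c_0hP$ by Lemma~\ref{lem:select}(a). Also, $\tau(Y)\le(1-\eps+2\delta)S_Y$ by Lemmas~\ref{lem:select}(f) and~\ref{lem:special}(d). Since $S_Y>\Lambda$, the margin $(\eps-2\delta)S_Y$ exceeds $c_0hP+|Y\setminus\bar Y|$, and \eqref{eq:hall} holds.
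\end{proof}

We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The agents in $X$ are satisfied within $Z$. We apply Lemma~\ref{lem:small} to the distributions from Lemma~\ref{lem:hall} and to the functions $z_i$ of all other agents. For an agent in $N_1$ with selected bundle $B$, we use $q_i=q(B)$. We obtain one good for each cell demand and a feasible set $S_i$ for each agent. All of them are available and mutually disjoint.

A special agent $u$ merges $A_u$ with $S_u$, and she is satisfied by Lemma~\ref{lem:special}(a).

Now consider $i\in N_1$ with selected bundle $B$. By Lemma~\ref{lem:cells}, the goods given to her cell demands form a feasible set of at most $q(B)$ goods, worth at least the head of $B$ minus $\eps$. The goods in the support of $z_i$ are worth at most $\eps/q(B)$ each. So $\sum_xz_i(x)v_i^{q_i}(x)$ is the weight that remains in her tail demand, which is at least the value of the tail of $B$ minus $2\eps+3\delta$. Merging her two sets satisfies her.

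Thus every agent receives $1-O(\eps)$ times her maximin share, provided that $n$ exceeds a function of $\eps$. We rescale $\eps$ and distribute the unallocated goods feasibly.
\end{proof}

\section{Conclusions}

We have shown that cardinality constraints do not affect the limit of the optimal maximin share guarantee for goods, which is $1$ however many categories there are. Exact guarantees are impossible already without constraints~\cite{KPW18,FG26b}.

Our use of the sunflower lemma and of the separation of scales makes convergence extremely slow, and it would be interesting to know whether the loss is in fact polynomial in $1/\log n$. We also leave open the case of chores and that of general matroid constraints. For matroids, one would need in particular a replacement for the colorings behind Lemma~\ref{lem:cells}.

\end{document}
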